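# Neural deflation with finitely many samples and the exact number of conservation laws of the discrete sine-Gordon lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural deflation counts the conservation laws of a Hamiltonian system by training one network at a time until the loss jumps. Its known guarantee concerns exact zeros of the loss in the infinite-sample limit, and the jump has only been observed numerically. We prove that, for a Rayleigh-quotient form of the loss and any analytic network with $P$ parameters, $P+1$ random samples almost surely suffice. The loss vanishes precisely at new conservation laws, and once none remains it is bounded away from zero on bounded parameter sets. The original loss need not have such a gap. We then locate the jump for the periodic discrete sine-Gordon system: for every number of sites $N\ge3$ and every positive coupling, every real-analytic conservation law is functionally dependent on the energy. The same holds in any lattice dimension and for any interaction range.

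## I. Introduction

The number of independent conservation laws in involution decides whether a Hamiltonian system is Liouville integrable, and several data-driven methods now estimate it. Some train many networks at once [1], and others search a fixed dictionary [2]. The neural deflation method of Zhu, Zhang and Kevrekidis [3] learns the laws successively and stops when the loss jumps. It has since been extended to trajectory data [4] and to expanding domains [5].

The guarantee in [3–5], most recently Theorem 2 of [5], is that the infinite-sample loss vanishes exactly at a new law. This leaves open what happens with finite data, and whether the loss stays away from zero when no law remains.

The true count is also a difficulty for the non-integrable benchmarks. For the discrete sine-Gordon system, the value one is found numerically for up to ten sites and is taken to be correct [3,4], but we know of no proof. Rigorous work on related chains builds on Ziglin's theory [6] and its extension to higher variational equations [7], and concerns polynomial potentials [8,9]. The closest result is due to Christov [9]. Using Lamé equations and a logarithmic term in the second variational equation, he shows that the periodic $\phi^4$ chain is not Liouville integrable. That excludes $N$ commuting integrals, but does not exclude a second one. Perturbative results that cover weakly coupled pendula [10] concern integrals depending analytically on a small parameter.

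The present work addresses both issues. Theorem 1 replaces infinite-sample consistency by an exact finite-sample statement and proves that the jump exists. Theorem 2 shows that the sine-Gordon count is exactly one, for all $N\ge 3$ and at each fixed coupling. All results are proved, and no numerical experiments are reported.

## II. Method

Consider a system on a connected open set $D\subset\mathbb R^d$,
$$\dot{\mathbf x}=\mathbf f(\mathbf x)=J(\mathbf x)\nabla H(\mathbf x),\qquad \{F,G\}=\nabla F^TJ\nabla G ,$$
with $H$ and the antisymmetric matrix $J$ real-analytic. A network is a jointly real-analytic function $I(\mathbf x;\theta)$ on $D\times\mathbb R^P$. This includes the SiLU networks of [3–5].

As in [3], suppose that $K-1$ functionally independent conservation laws $I_1,\dots,I_{K-1}$ in involution are known. We take them to be analytic. The loss of [3] on a sample $\mathcal T$ is
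$$\mathcal L_K=\frac{\operatorname{mean}_{\mathcal T}\Big(|\widehat{\mathbf f}\cdot\widehat{\nabla I}|^2+\sum_k\{I_k,I\}^2\Big)}{K\big(\operatorname{mean}_{\mathcal T}\|\operatorname{Proj}\widehat{\nabla I}\|^2\big)^{\alpha}} .\tag{1}$$
Hats denote unit vectors, and $\operatorname{Proj}$ projects onto the orthogonal complement of the $\nabla I_k$.

This loss can tend to zero when nothing new is conserved. Take $d\ge3$, $K=2$, $I_1=H$, and a sample of regular points $\mathbf x_i$ with distinct energies. Choose a unit vector $\mathbf v$ orthogonal to $\mathbf f(\mathbf x_1)$ and $\nabla H(\mathbf x_1)$. In the analytic family $I=\frac12(H-\theta_0)^2+\boldsymbol\theta\cdot\mathbf x$, put $\theta_0=H(\mathbf x_1)$ and $\boldsymbol\theta=\varepsilon\mathbf v$. Then $\widehat{\nabla I}=\mathbf v$ at $\mathbf x_1$, and $\widehat{\nabla I}=\pm\widehat{\nabla H}+O(\varepsilon)$ at the other points. The numerator of (1) is $O(\varepsilon^2)$ and the denominator is at least $2|\mathcal T|^{-\alpha}$. Thus the training loss has infimum zero on a bounded parameter set, whatever the Hamiltonian and whatever $\alpha>0$.

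**Deflation by a Rayleigh quotient.** For an analytic function $G$ on $D$, set
$$\mathbf r[G]=\big(\{G,H\},\{G,I_1\},\dots,\{G,I_{K-1}\}\big),\qquad \mathbf u[G]=\nabla G\wedge\nabla I_1\wedge\dots\wedge\nabla I_{K-1}.$$
Call $G$ a *new law* if $\mathbf r[G]\equiv0$ and $\mathbf u[G]\not\equiv0$. The known family is *maximal* if there is no new law. Both operators are linear, and
$$\mathbf u[G]\equiv0\ \Longrightarrow\ \mathbf r[G]\equiv0,\tag{2}$$
because $\nabla G$ is then a combination of the $\nabla I_k$ on a dense open set.

Write $\mathbf r(\mathbf x;\theta)$ and $\mathbf u(\mathbf x;\theta)$ for these expressions with $G=I(\cdot;\theta)$. We use the loss
$$\mathcal R_K(\theta;\mathcal T)=\frac{\sum_{\mathbf x\in\mathcal T}\|\mathbf r(\mathbf x;\theta)\|^2}{\sum_{\mathbf x\in\mathcal T}\|\mathbf u(\mathbf x;\theta)\|^2},\tag{3}$$
with value $+\infty$ when the denominator vanishes. Positive weights independent of $\theta$ may be inserted in either sum without affecting what follows. Up to such weights, (3) is (1) with $\alpha=1$ and with $\nabla I$ left unnormalized.

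**Theorem 1.** *Let $\mathcal T$ consist of at least $P+1$ independent samples from an absolutely continuous distribution on $D$, drawn independently of $I_1,\dots,I_{K-1}$. Almost surely, the following hold.*

*(a) For every $\theta$, $\mathcal R_K(\theta;\mathcal T)=0$ if and only if $I(\cdot;\theta)$ is a new law.*

*(b) If the known family is maximal, then $\mathcal R_K(\cdot\,;\mathcal T)$ has a positive lower bound on every bounded subset of $\mathbb R^P$.*

Suppose that a fresh sample is drawn at each stage and that networks of zero loss are accepted. By (a), every accepted network is an exact law, so the hypothesis on the earlier laws propagates. By (b), a bounded sequence of parameters whose loss tends to zero certifies that a new law exists.

The proof uses a dimension count of the kind introduced by Sontag [11], and resolution of singularities as it is used in Watanabe's learning theory [12].

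**Lemma 1.** *Let $\mathbf g(\mathbf x;s)$ be analytic on $D\times O$, with $O\subset\mathbb R^P$ open, and let $n>P$. For almost every $(\mathbf x_1,\dots,\mathbf x_n)$, the following holds for all $s$: if $\mathbf g(\cdot;s)$ vanishes at every $\mathbf x_i$, then it vanishes identically.*

*Proof.* Put $g=\|\mathbf g\|^2$. If $g(\cdot;s)\not\equiv0$ vanishes at each $\mathbf x_i$, it does so to finite order. Hence there are multi-indices $\beta_i$ with
$$\partial_{\mathbf x}^{\beta_i}g(\mathbf x_i;s)=0,\qquad \nabla_{\mathbf x}\partial_{\mathbf x}^{\beta_i}g(\mathbf x_i;s)\neq0 .$$
For fixed $(\beta_i)$, these conditions define a submanifold of $D^n\times O$ of dimension $nd+P-n<nd$. Its projection to $D^n$ has measure zero, and there are countably many choices of $(\beta_i)$. ∎

*Proof of Theorem 1.* Part (a) follows by applying Lemma 1 to $\mathbf r$ and to $\mathbf u$.

For (b), fix a closed ball $B\subset D$ and put $S(\theta)=\int_B\|\mathbf u(\mathbf x;\theta)\|^2d\mathbf x$. This function is analytic. If $S\equiv0$, the loss is always infinite. Otherwise Hironaka's theorem [13, Cor. 4.9] gives a $P$-dimensional analytic manifold $\mathcal M$ and a proper surjective analytic map $\pi:\mathcal M\to\mathbb R^P$ such that $S\circ\pi$ is locally a monomial times a nonvanishing function. Since $S\geq0$, we can cover $\mathcal M$ by countably many coordinate boxes in which
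$$S(\pi(s))=e(s)\,s^{2a},\qquad e>0,$$
for a multi-index $a$.

Expand $\mathbf u(\cdot;\pi(s))$ in $s_i$ about $s_i=0$. If its first nonzero coefficient has order $j$, then $S\circ\pi$ vanishes to order exactly $2j$, so $j\ge a_i$. By linearity and (2), the coefficients of $\mathbf r(\cdot;\pi(s))$ of order less than $a_i$ vanish too. Therefore
$$\mathbf u(\mathbf x;\pi(s))=s^a\,\tilde{\mathbf u}(\mathbf x;s),\qquad \mathbf r(\mathbf x;\pi(s))=s^a\,\tilde{\mathbf r}(\mathbf x;s),$$
with analytic $\tilde{\mathbf u}$ and $\tilde{\mathbf r}$. Moreover $\int_B\|\tilde{\mathbf u}\|^2=e(s)>0$ for every $s$.

Fix $s$. Let $a'_i=a_i$ if $s_i=0$, and $a_i'=0$ otherwise. The analytic function $G=\partial_s^{a'}I(\cdot;\pi(s))$ satisfies
$$\mathbf u[G]=c\,\tilde{\mathbf u}(\cdot;s)\not\equiv0,\qquad \mathbf r[G]=c\,\tilde{\mathbf r}(\cdot;s),\qquad c=a'!\,s^{a-a'}\ne0 .$$
Maximality now gives $\tilde{\mathbf r}(\cdot;s)\not\equiv0$.

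By Lemma 1, almost surely $\sum_{\mathcal T}\|\tilde{\mathbf r}\|^2>0$ throughout every box. The quotient $\sum_{\mathcal T}\|\tilde{\mathbf u}\|^2/\sum_{\mathcal T}\|\tilde{\mathbf r}\|^2$ is then continuous, and it equals $1/\mathcal R_K(\pi(s))$ wherever the loss is finite. So $1/(\mathcal R_K\circ\pi)$ is locally bounded on $\mathcal M$. Since $\pi$ is proper and surjective, (b) follows. ∎

The proof is unchanged if $\mathbf r[G]$ is replaced by $\mathbf f\cdot\nabla G$, for any analytic vector field. This is the setting of [5], whose loss is the mean of the pointwise quotients $|\widehat{\mathbf f}\cdot\widehat{\nabla I}|^2/\|\operatorname{Proj}\widehat{\nabla I}\|^{2\alpha}$. For $\alpha\ge1$, that mean is at least $|\mathcal T|^{-1}$ times a weighted version of (3). Hence (b) also holds for the loss of [5].

## III. The discrete sine-Gordon system

Let the sites form a finite abelian group $\Lambda$ with $N$ elements, at least one of which has order three or more. Let $c_g\ge0$ be couplings such that the $g$ with $c_g>0$ generate $\Lambda$, and put
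$$H=\sum_{n\in\Lambda}\Big[\frac{p_n^2}{2}+1-\cos q_n+\frac12\sum_{g\in\Lambda}c_g(q_{n+g}-q_n)^2\Big].\tag{4}$$
The ring of [3,4] is $\Lambda=\mathbb Z_N$ with $N\ge3$ and $c_1=C>0$. Products of cyclic groups give periodic lattices of any dimension. Let
$$\Gamma=\{\,q_n=\varphi,\ p_n=\pm2\cos(\varphi/2)\text{ for all }n\ :\ |\varphi|\le\pi\,\}$$
be the separatrix of the motion in which all pendula swing together.

**Theorem 2.** *Let $D\subset\mathbb R^{2N}$ be a connected open set containing $\Gamma$. Every real-analytic conservation law $I$ of (4) on $D$ satisfies $\nabla I\wedge\nabla H\equiv0$.*

Any box $(-b,b)^{2N}$ with $b>\pi$ qualifies, including the sampling box of [3]. Some condition on $D$ is necessary, since $2N-1$ independent laws exist near any regular point. Combining the two theorems gives the stopping index.

**Corollary.** *For (4) on such a domain, take $I_1=H$, any analytic network, and a sample as in Theorem 1. Almost surely, $\mathcal R_2$ is bounded away from zero on every bounded parameter set.*

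To prove Theorem 2, we show that a second law would give a polynomial commuting with certain quadratic forms and one explicit cubic form (Lemma 3). We then show that such a polynomial is constant (Lemma 4).

Write $\langle\xi\rangle=N^{-1}\sum_n\xi_n$. Products of vectors are taken componentwise, and $\langle\xi,\eta\rangle=\langle\xi\eta\rangle$. The equations of motion are $\ddot q=-Lq-\sin q$, where the real symmetric matrix $L$ has eigenvalue
$$\lambda_\chi=\sum_g c_g|\chi(g)-1|^2$$
on the character $\chi$ of $\Lambda$. This is positive for $\chi\ne1$. Decompose $W=\{\xi\in\mathbb C^\Lambda:\langle\xi\rangle=0\}$ into the eigenspaces $W_\lambda$ of the distinct positive eigenvalues. A subscript $\lambda$ on a vector denotes its component in $W_\lambda$. Standard facts about elliptic functions are taken from [14].

**The synchronous orbit in complex time.** For $0<m<1$, there is a solution $q_n=\varphi(t)$ of energy $2Nm$ with
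$$\sin\tfrac\varphi2=\sqrt m\,\operatorname{sn}t,\qquad\cos\tfrac\varphi2=\operatorname{dn}t,\qquad\dot\varphi=2\sqrt m\,\operatorname{cn}t .$$
The Jacobi functions have parameter $m$ and quarter periods $\mathsf K$, $i\mathsf K'$. Under the shifts $2\mathsf K$ and $2i\mathsf K'$, the function $\cos\varphi=1-2m\operatorname{sn}^2t$ is periodic, while $\sin\varphi$ changes sign. Their poles are $t_0=2\mathsf K+i\mathsf K'$ and its translates.

Let $\gamma$ be the boundary of the rectangle with corners $\mathsf K$, $5\mathsf K$, $5\mathsf K+4i\mathsf K'$ and $\mathsf K+4i\mathsf K'$. Along each horizontal side, the solution performs one real oscillation, which approaches $\Gamma$ as $m\to1$. Along each vertical side, Jacobi's imaginary transformation shows that it traces a closed loop with
$$\varphi\in(0,2\pi),\qquad |\cos\tfrac\varphi2|\le\sqrt{1-m},\qquad|\dot\varphi|\le2\sqrt{1-m}.$$
This loop shrinks to the equilibrium $q_n=\pi$, $p_n=0$ as $m\to1$.

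A real-analytic law $I$ on $D$ extends holomorphically to a complex neighborhood of $D$, where it remains conserved. For $m$ close to $1$, the orbit along all of $\gamma$ lies in that neighborhood. Using such loops to treat real-analytic integrals is Ziglin's idea [15].

**The linearized equation.** Transverse perturbations $\xi(t)\in W$ obey Lamé equations,
$$\ddot\xi_\lambda+(\lambda+\cos\varphi)\,\xi_\lambda=0 .\tag{5}$$
With $\tau=t-t_0$, we have the even expansion
$$-\lambda-\cos\varphi=\frac{2}{\operatorname{sn}^2\tau}-1-\lambda=2\tau^{-2}-2a_\lambda+2b\tau^2+\cdots,\qquad a_\lambda=a_0+\frac\lambda2,$$
where $a_0$ and $b$ depend only on $m$. The scalar equation therefore has an odd and an even solution,
$$u_\lambda=\tau^{-1}+a_\lambda\tau+\tfrac12(b-a_\lambda^2)\tau^3+\cdots,\qquad v_\lambda=\tau^2+\cdots,\tag{6}$$
with Wronskian $3$. In particular, all solutions are meromorphic on $\mathbb C$.

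The space $\mathcal V$ of solutions of (5) has coordinates $X,Y\in W$, defined by $\xi=\sum_\lambda(u_\lambda X_\lambda+v_\lambda Y_\lambda)$. Up to a constant factor, its Poisson bracket is
$$\{F,G\}=\langle\nabla_XF,\nabla_YG\rangle-\langle\nabla_YF,\nabla_XG\rangle .$$

Put $z=m\operatorname{cn}^2t$, so that $\dot z^2=4h(z)$ with $h(z)=z(m-z)(z+1-m)$. Hermite's solutions of the scalar equation are
$$\psi_\pm=\sqrt{\lambda-z}\,\exp\Big(\pm\sqrt{h(\lambda)}\int\frac{dt}{\lambda-z}\Big).$$
Indeed,
$$\frac{\ddot\psi_\pm}{\psi_\pm}=\frac{h(\lambda)-h(z)-h'(z)(\lambda-z)}{(\lambda-z)^2}=2m-1-\lambda-2z=-\lambda-\cos\varphi .$$
For $m$ close to $1$ we have $h(\lambda)\neq0$, so these solutions are independent. The shifts $2\mathsf K$ and $2i\mathsf K'$ multiply them by constants $\rho_\lambda^{\pm1}$ and $\sigma_\lambda^{\pm1}$, respectively. For an integer vector $w=(w_\lambda)$, write $\rho^w=\prod_\lambda\rho_\lambda^{w_\lambda}$, and likewise $\sigma^w$.

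**Lemma 2.** *For all but countably many $m$ close to $1$, we have $\rho^w\ne1$ and $\sigma^w\neq1$ for every $w\ne0$.*

*Proof.* Let $\omega$ be $2\mathsf K$ or $2i\mathsf K'$. The square of the corresponding multiplier is $e^{2\Theta_\lambda}$, where
$$\Theta_\lambda=\sqrt{h(\lambda)}\int_t^{t+\omega}\frac{dt}{\lambda-z}=\frac12\oint\sqrt{\frac{h(\lambda)}{h(z)}}\,\frac{dz}{\lambda-z}.$$
The contour in the $z$-plane can be kept fixed as $m$ varies locally. It suffices to show that $\sum_\lambda w_\lambda\Theta_\lambda$ is nonconstant in $m$ when $w\ne0$.

Let $\mathcal E=\int_t^{t+\omega}\operatorname{dn}^2t\,dt$. We differentiate under the integral and use $m-z=m\operatorname{sn}^2t$ and $z+1-m=\operatorname{dn}^2t$:
$$2\,\partial_m\Theta_\lambda=\sqrt{h(\lambda)}\left[\frac1{m-\lambda}\int\frac{dt}{m\operatorname{sn}^2t}+\frac1{\lambda+1-m}\int\frac{dt}{\operatorname{dn}^2t}\right].$$
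Shifting $t$ by $i\mathsf K'$ and by $\mathsf K$ shows that the two integrals equal $(\omega-\mathcal E)/m$ and $\mathcal E/(1-m)$.

If $\sum w_\lambda\Theta_\lambda$ is constant, then $(\omega-\mathcal E)A_1/m+\mathcal EA_2/(1-m)=0$, where
$$A_1=\sum_\lambda\frac{w_\lambda\sqrt{h(\lambda)}}{m-\lambda},\qquad A_2=\sum_\lambda\frac{w_\lambda\sqrt{h(\lambda)}}{\lambda+1-m}$$
are algebraic functions of $m$. In terms of complete elliptic integrals, $\mathcal E/\omega$ is $\mathsf E/\mathsf K$ or $1-\mathsf E'/\mathsf K'$. Neither is algebraic, because $\mathsf E/\mathsf K$ and $\mathsf E'/\mathsf K'$ decay like the reciprocal of a logarithm as $m\to1$ and $m\to0$, respectively. Hence $A_1\equiv0$.

Now continue $A_1$ analytically toward $m=\lambda$. Its $\lambda$-term has modulus $|w_\lambda|\,|\lambda(\lambda+1-m)/(m-\lambda)|^{1/2}$, while the other terms stay bounded. So $w_\lambda=0$ for every $\lambda$. ∎

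Write $\xi_\lambda=\psi_+Z^+_\lambda+\psi_-Z_\lambda^-$ with $Z_\lambda^\pm\in W_\lambda$. A monomial has *weight* $w$ if, for each $\lambda$, its degree in $Z^+_\lambda$ minus its degree in $Z^-_\lambda$ is $w_\lambda$. The two shifts multiply it by $\rho^w$ and $\sigma^w$. The form $\langle Z_\lambda^+,Z_\lambda^-\rangle$ generates the scaling $Z_\lambda^\pm\mapsto e^{\pm s}Z_\lambda^\pm$, so it commutes with every polynomial of weight zero.

The product $\psi_+\psi_-=\lambda-z$ has a double pole at $t_0$. Thus each $\psi_\pm$ has a simple pole and is proportional to $u_\lambda+\kappa_\pm v_\lambda$, with $\kappa_+\neq\kappa_-$. It follows that $\langle Z_\lambda^+,Z_\lambda^-\rangle$ is a nonzero multiple of
$$Q_\lambda=\tfrac12\langle Y_\lambda-\kappa_+X_\lambda,\;Y_\lambda-\kappa_-X_\lambda\rangle .\tag{7}$$

**The second-order obstruction.** Define
$$R(X)=\sum_{\lambda,\mu,\nu}\Delta(\lambda,\mu,\nu)\,\langle X_\lambda X_\mu X_\nu\rangle,\qquad \Delta=\lambda^2+\mu^2+\nu^2-2(\lambda\mu+\mu\nu+\nu\lambda).\tag{8}$$

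**Lemma 3.** *If $I$ is a real-analytic conservation law on $D$ and $\nabla I\wedge\nabla H\not\equiv0$, then for some $m$ there is a nonconstant homogeneous polynomial $F$ on $\mathcal V$ with $\{F,R\}=0$ and $\{F,Q_\lambda\}=0$ for all $\lambda$.*

*Proof.* Write $q=\langle q\rangle+\xi$. Near the turning point $t=\mathsf K$, consider the section
$$\Sigma_m=\{\langle p\rangle=0,\ H=2Nm\}.$$
Since $\sin\varphi(\mathsf K)\ne0$, it is transverse to the flow and has coordinates $(\xi,\dot\xi)$. We identify these with initial data for (5), and hence with $\mathcal V$.

The Taylor coefficients of $I|_{\Sigma_m}$ are analytic in $m$. If all those of positive degree vanished identically, $I$ would locally be a function of $H$, and so $\nabla I\wedge\nabla H\equiv0$ on $D$. We may therefore fix $m$ close to $1$ so that Lemma 2 applies and $I|_{\Sigma_m}$ is nonconstant. Let $F$ be the lowest nonzero homogeneous term of $I|_{\Sigma_m}$ of positive degree.

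For data of size $\varepsilon$ on $\Sigma_m$, the averaged equation gives $\langle q\rangle=\varphi+O(\varepsilon^2)$. Hence
$$\ddot\xi+(L+\cos\varphi)\xi=\tfrac12\sin\varphi\,\big(\xi^2-\langle\xi^2\rangle\big)+O(\varepsilon^3).\tag{9}$$
Continue the solution along the bottom side of $\gamma$, or along all of $\gamma$. In either case, a further time $O(\varepsilon^2)$ brings it back to $\Sigma_m$ and changes $(\xi,\dot\xi)$ by $O(\varepsilon^3)$. Both return maps preserve $I$, because the paths stay in its domain of holomorphy.

The linear part of the first map is the shift by $4\mathsf K$. It preserves $F$ and multiplies weight $w$ by $\rho^{2w}$. By Lemma 2, $F$ has weight zero, so $\{F,Q_\lambda\}=0$.

The linear part of the second map is the identity, since solutions of (5) are single-valued. By variation of constants in (9), its quadratic part is the Hamiltonian vector field of a nonzero multiple of
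$$\widetilde R(\xi)=\oint_\gamma\sin\varphi(t)\,\langle\xi(t)^3\rangle\,dt,\qquad\xi\in\mathcal V .$$
The lowest-order terms in the invariance of $I$ give $\{F,\widetilde R\}=0$.

We compute the residue at $t_0$. The function $\dot\varphi$ is odd in $\tau$ and solves the scalar equation (5) with $\lambda=0$. So $\sin\varphi=-\ddot\varphi$ is a nonzero multiple of $\dot u_0$. Terms of $\dot u_0\langle\xi^3\rangle$ with exactly one factor $v$ are even, and those with two or three are holomorphic. Only the terms $\dot u_0u_\lambda u_\mu u_\nu$ contribute. By (6),
$$\begin{aligned}\operatorname{Res}\,\dot u_0u_\lambda u_\mu u_\nu
&=\tfrac12(a_\lambda^2+a_\mu^2+a_\nu^2)-(a_\lambda a_\mu+a_\mu a_\nu+a_\nu a_\lambda)\\
&\qquad+a_0(a_\lambda+a_\mu+a_\nu)-\tfrac32a_0^2\\
&=\tfrac18\Delta(\lambda,\mu,\nu).\end{aligned}$$
Thus the residue at $t_0$ is a nonzero multiple of $R$.

The rectangle contains four poles, namely $t_0$ shifted by $0$, $2\mathsf K$, $2i\mathsf K'$ and $2\mathsf K+2i\mathsf K'$. Split $R=\sum_wR_w$ by weight. Since $\sin\varphi$ changes sign under each of the two basic shifts,
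$$\widetilde R=\text{const}\cdot\sum_w(1-\rho^w)(1-\sigma^w)R_w,\qquad \text{const}\ne0 .$$
A cubic monomial has nonzero weight, so Lemma 2 shows that none of these factors vanishes. As $F$ has weight zero, $\{F,R_w\}$ has weight $w$. Each $\{F,R_w\}$ therefore vanishes separately, and $\{F,R\}=0$. ∎

**Absence of invariants.** We need two properties of $R$.

*(i) If $\langle X_\lambda X_\mu X_\nu\rangle\not\equiv0$, then $\Delta(\lambda,\mu,\nu)\ne0$.*

In this case $\lambda,\mu,\nu$ belong to nontrivial characters with $\chi_1\chi_2\chi_3=1$. The points $(\sqrt{c_g}\,\chi(g))_{g\in\Lambda}$, for $\chi=1,\chi_1,\chi_1\chi_2$, form a triangle with squared side lengths $\lambda,\mu,\nu$. They are distinct and lie on a sphere, so they are not collinear. Heron's formula gives $\Delta=-16\,(\text{area})^2\ne0$.

(For the integrable continuum equation, $\lambda=k^2$ and $k_1+k_2+k_3=0$. The triangles then degenerate and the obstruction disappears.)

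*(ii) The Hessian determinant of $R$ is not identically zero.*

Use Fourier coordinates $X=\sum_{\chi\ne1}\hat X_\chi\,\chi$. By (i), the $(\chi,\chi')$ entry of the Hessian is a nonzero multiple of $\hat X_{(\chi\chi')^{-1}}$, and is zero if $\chi\chi'=1$. Choose a character $\eta$ with $\eta^2\ne1$, which exists by our assumption on $\Lambda$. The variable $\hat X_\eta$ occupies $N-2$ entries, in distinct rows and columns. The remaining row and column both have index $\eta^{-1}$, and their common entry is a nonzero multiple of $\hat X_{\eta^2}$. So $\hat X_\eta^{N-2}\hat X_{\eta^2}$ has nonzero coefficient in the determinant.

**Lemma 4.** *A homogeneous polynomial $F(X,Y)$ that commutes with $R$ and with all $Q_\lambda$ is constant.*

*Proof.* Let $\mathcal C$ be the set of polynomials commuting with $F$. It is a graded Poisson algebra. It contains every polynomial that is algebraic over it, as one sees by applying $\{F,\cdot\}$ to an equation of minimal degree. Let $\mathcal B\subset\mathcal C$ consist of the elements that depend on $X$ alone. Then $R\in\mathcal B$, and (7) gives
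$$\{G_1,\{G_2,Q_\lambda\}\}=\langle(\nabla G_1)_\lambda,(\nabla G_2)_\lambda\rangle\in\mathcal B\qquad\text{for }G_1,G_2\in\mathcal B.\tag{10}$$

We first show that $M_2=\langle X^2\rangle$ lies in $\mathcal B$. Let $\Phi=\nabla R:W\to W$ and $Q=\sum_\lambda Q_\lambda$. Take $G\in\mathcal B$ homogeneous of degree $j$. Applying $\{\cdot,Q\}$ to $G$ a total of $j$ times gives $j!\,G(Y)$ plus terms of lower degree in $Y$. Applying $\{R,\cdot\}=\langle\Phi,\nabla_Y\rangle$ a total of $j$ times to the result gives $(j!)^2\,G\circ\Phi$. Thus $G\circ\Phi\in\mathcal B$ for all $G\in\mathcal B$. By (10), also
$$M_2\circ\Phi=\langle\nabla R,\nabla R\rangle\in\mathcal B .$$

By (ii), composition with $\Phi$ preserves algebraic independence. Let $G_1,\dots,G_\ell$ be a maximal algebraically independent subset of $\mathcal B$. If $M_2$ were independent of these, composing with $\Phi$ would produce $\ell+1$ independent elements of $\mathcal B$. Hence $M_2$ is algebraic over $\mathcal B$, and so $M_2\in\mathcal B$.

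Taking $G_1=M_2$ in (10) shows that $\mathcal B$ is closed under each Euler operator $\langle X_\lambda,\nabla\rangle$. It therefore contains the components of $R$ that are homogeneous in each $X_\lambda$ separately. By (i), it contains every $\langle X_\lambda X_\mu X_\nu\rangle$, and hence their sum $\langle X^3\rangle$.

Put $M_j=\langle X^j\rangle$. On $W$ we have $\nabla M_j=j(X^{j-1}-M_{j-1})$, so
$$\langle\nabla M_3,\nabla M_j\rangle=3j\,(M_{j+1}-M_2M_{j-1}).$$
By (10) and induction, all $M_j$ lie in $\mathcal B$. Newton's identities make each site coordinate $X_n$ algebraic over $\mathcal B$, so $X_n\in\mathcal B$. Finally, $\{X_n,Q\}$ equals $Y_n$ plus a linear function of $X$, so $Y_n\in\mathcal C$. Thus $F$ commutes with every linear function and is constant. ∎

Lemmas 3 and 4 together prove Theorem 2. ∎

## IV. Conclusions & Future Challenges

We have shown that deflation, written as a Rayleigh quotient, is exact with one more sample than there are network parameters. Its loss has a positive gap on bounded parameter sets once no conservation law remains. We have also proved that the discrete sine-Gordon system has exactly one independent analytic conservation law. This extends the count observed in [3] to all $N\ge3$, all positive couplings and all lattice dimensions.

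Several questions remain. The gap in Theorem 1 is not explicit, and it may shrink as the network or its weights grow. As in [3–5], the earlier laws are assumed exact, and nothing is claimed about whether an optimizer finds the minimum. Theorem 2 concerns analytic laws, and leaves open merely smooth ones and domains that do not contain $\Gamma$. Finally, our argument does not settle the count for the Fermi-Pasta-Ulam-Tsingou ring, whose synchronous motion is free and has no separatrix.

## References

1. Z. Liu, V. Madhavan and M. Tegmark, Phys. Rev. E **106**, 045307 (2022).
2. Z. Liu, P. O. Sturm, S. Bharadwaj, S. Silva and M. Tegmark, arXiv:2305.19525.
3. W. Zhu, H.-K. Zhang and P. G. Kevrekidis, *Machine learning independent conservation laws through neural deflation*, arXiv:2303.15958.
4. S. Chen, P. G. Kevrekidis, H.-K. Zhang and W. Zhu, arXiv:2410.05445.
5. J. Adriazola, I. G. Kevrekidis, P. G. Kevrekidis and W. Zhu, arXiv:2610.23760.
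6. S. L. Ziglin, Funct. Anal. Appl. **16**, 181 (1982); **17**, 6 (1983).
7. J. J. Morales-Ruiz, J.-P. Ramis and C. Simó, Ann. Sci. École Norm. Sup. (4) **40**, 845 (2007).
8. K. Umeno, arXiv:solv-int/9603012; K. Yoshimura, RIMS Kôkyûroku **1543** (2007).
9. O. Christov, *Near-integrability of periodic Klein-Gordon lattices*, arXiv:1902.03903.
10. M. Gidea and S. Motonaga, arXiv:2610.30354.
11. E. D. Sontag, J. Nonlinear Sci. **12**, 553 (2002).
12. S. Watanabe, *Algebraic Geometry and Statistical Learning Theory* (Cambridge University Press, 2009).
13. E. Bierstone and P. D. Milman, Publ. Math. IHÉS **67**, 5 (1988).
14. E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge University Press, 1927), Chs. 22–23.
15. S. L. Ziglin, Funct. Anal. Appl. **31**, 3 (1997).
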